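\documentclass{amsart}

\usepackage{amsmath, amssymb, enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\Ent}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{On the orbital diameters of affine primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orbital diameter of every finite affine primitive permutation group up to a quasipolynomial, uniformly in the dimension and the characteristic. The answer depends on two invariants of a point stabilizer: its shortest orbit on nonzero vectors, and its smallest integral representation mapping onto the socle. An application is a necessary and sufficient condition for a class of affine primitive groups to have bounded orbital diameter.
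\end{abstract}
\maketitle

\section{Introduction}

An orbital graph of a finite permutation group $G$ is a graph whose arcs form one orbit of $G$ on ordered pairs of points. If $G$ is primitive, the nondiagonal orbital graphs are connected. The largest of their diameters, with directions ignored, is the orbital diameter of $G$. Motivated by model theory, Liebeck, Macpherson and Tent~\cite{LMT} studied the classes of primitive groups for which this invariant is bounded.

Let $G=HV$ be affine, so that $V$ is a vector space of dimension $n$ over a prime field $\F_p$ and $H$ is an irreducible subgroup of $\GL(V)$. We assume throughout that $H\neq 1$. The orbital diameter $\diam(V,H)$ is the least $D$ such that, for every nonzero orbit $\Delta$ of $H$, every vector is a sum of at most $D$ elements of $\Delta\cup-\Delta$. In this case~\cite{LMT} gives a structural condition necessary for bounded diameter, with a converse under an additional assumption on scalars.

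Several bounds are known. Mar\'oti and Skresanov~\cite{MS1} proved that
\[ \frac{\log|V|}{3\log|H|}\leq\diam(V,H)\leq f(n)^{\log|V|/\log|H|} \]
for a function $f$. Skresanov~\cite{Sk} obtained the bound $9n^3$ when $p$ divides $|H|$. Mar\'oti and Skresanov~\cite{MS2} obtained $O(n^2)$ when $p$ divides the order of a composition factor of $H$ that is not of Lie type in characteristic~$p$. See also Rekv\'enyi~\cite{Re}. These upper bounds grow with $n$, although $\mathrm{SL}_n(p)$, for instance, has orbital diameter~$1$.

We show that there are essentially just two reasons for the orbital diameter to be large. Let $o$ be the least size of a nonzero orbit of $H$ on $V$. Let $\rho$ be the least rank of a $\mathbb{Z}H$-lattice having $V$ as a quotient module. With logarithms to base $2$, put
\[ \kappa=\kappa(V,H)=\frac{\log|V|}{\log o},\qquad \lambda=\lambda(V,H)=|V|^{1/\rho}. \]

\begin{theorem}\label{main}
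There is a universal constant $C$ such that every affine primitive permutation group $HV$ with $H\neq1$ satisfies
\[ \tfrac13\max\{\kappa,\lambda\}\leq\diam(V,H)\leq\lambda\cdot 2^{(\log 4\kappa)^C}. \]
\end{theorem}

Neither invariant can be omitted. For $H=\mathrm{SL}_2(2)\wr\mathrm{Sym}(t)$ we have $\lambda\leq2$ and the diameter is $t$. For $H=\{\pm1\}$ acting on $\F_p$ we have $\kappa=\log p$ and $\lambda=p$, and the diameter is $(p-1)/2$. The second example also shows that the upper bound in the following corollary has the right shape.

\begin{corollary}\label{cor}
There is a universal constant $C$ such that $\kappa/3\leq\diam(V,H)\leq C^{\kappa}$. Hence a class of affine primitive groups with nontrivial point stabilizers has bounded orbital diameter if and only if there is $\delta>0$ such that all nontrivial subdegrees are at least $|V|^{\delta}$.
\end{corollary}

For many groups the orbital diameter is determined up to a polynomial.

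\begin{theorem}\label{poly}
There is a universal constant $C$ such that $\diam(V,H)\leq p\,(4\kappa)^C$. If $H$ contains the scalars $\F_p^*$, or has a nonabelian composition factor of order divisible by $p$, then $\diam(V,H)\leq(4\kappa)^C$.
\end{theorem}

We do not obtain a polynomial bound for all groups, and our exponents are much larger than those in~\cite{MS2,Sk}. When $H$ is cyclic, the problem is a form of Waring's problem in a finite field. For this case Cochrane and Cipra~\cite{CC} gave a bound exponential in $\kappa$, and over prime fields the term $\lambda=p^{1/\varphi(|H|)}$ appears in work of Cipra, Cochrane and Pinner~\cite{CCP}.

Our main tool is a growth theorem for irreducible modules, Proposition~\ref{growth}. Its simplest consequence is the following.

\begin{theorem}\label{sets}
There is a universal constant $c>0$ with the following property. If $H\leq\GL(V)$ is irreducible and contains $\F_p^*$, and $A$ is a nonempty subset of $V$, then for some $h\in H$ we have
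\[ |A+hA|\geq|A|\cdot\min\{|A|,\,|V|/|A|\}^{c}. \]
\end{theorem}

The point is that $c$ depends on neither $n$ nor $p$. Our method builds on the proof of Marton's conjecture by Gowers, Green, Manners and Tao~\cite{GGMT1,GGMT2}, from which we take the fibring identity and the use of arrays of random variables. The result of~\cite{GGMT1} was combined with group symmetry by Abbe, Sandon, Shashkov and Viazovska~\cite{ASSV}. We also adapt Ar\i kan's polarization~\cite{Ar}, the doubling trick of Geng and Nair~\cite{GN}, and Tao's entropic Balog--Szemer\'edi--Gowers lemma~\cite{Tao}. Lemma~\ref{frob} rests on a congruence used by Dobrowolski~\cite{Do}, whose work Konyagin~\cite{Ko} applied to Waring's problem.

The classification of finite simple groups enters only through Proposition~\ref{structure}. In particular, Theorem~\ref{sets} does not depend on it.

\section{Entropy of invariant random vectors}

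In this section and the next, $H$ is an irreducible subgroup of $\GL(V)$ containing $-1$. All implied constants are universal. The main result of this section is Proposition~\ref{epi}, which passes from invariant random vectors to arbitrary ones.

A \emph{source} is a random vector $A$ in $V$ together with a finitely valued random variable $\omega_A$, its \emph{side information}. We identify two sources if the conditional distributions of the vector given the side information have the same law. A source is \emph{invariant} if $hA=A$ for all $h\in H$. Put $\Ent[A]=\Ent(A\mid\omega_A)$. More generally, every entropy $\Ent$ and mutual information $\I$ is conditioned on the side information of the sources involved.

A sum of sources is formed from independent copies and retains all their side information. We write $A^{(k)}$ for the sum of $k$ copies of $A$. The source $A\wedge B$ is $A$ with side information $(\omega_A,\omega_B,A+B)$. Thus
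\[ \Ent[A+B]+\Ent[A\wedge B]=\Ent[A]+\Ent[B]. \]
Define
\[ d(A,B)=\Ent[A+B]-\tfrac12\Ent[A]-\tfrac12\Ent[B],\qquad \partial(A\mid B)=\Ent[A+B]-\Ent[B], \]
and $d(A)=d(A,A)$. The sources $A^+=A+A$ and $A^-=A\wedge A$ have entropies $\Ent[A]\pm d(A)$, and they are invariant if $A$ is.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}[\normalfont(1)]
\item $\partial(A\mid B)$ is nonnegative and does not increase when a summand is added to $B$. Hence it is subadditive in $A$, and $\Ent[A^{(k)}+B]$ is concave in $k$. Moreover $d(A,B)\leq d(A,R)+d(R,B)$ and $|\Ent[A]-\Ent[B]|\leq2d(A,B)$.
\item If $A$ is the pointwise sum of possibly dependent random vectors $A_1,\dots,A_b$ with common side information, then $\partial(A\mid\sum B_i)\leq\sum\partial(A_i\mid B_i)$.
\item If $A,A',B,B'$ are independent and have sum $S$, then
\begin{multline*} d(A+A',B+B')+d(A\wedge A',B\wedge B')\\ =d(A,B)+d(A',B')-\I(A+B;A+A'\mid S). \end{multline*}
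\end{enumerate}
\end{lemma}
\begin{proof}
Since $\partial(A\mid B)=\I(A;A+B)$, part~(1) follows from the data processing inequality. For~(2), the left side is at most $\I((A_i)_i;(A_i+B_i)_i)$, which is at most the right side. For~(3), expand $\Ent(A+B,A'+B')=\Ent(S)+\Ent(A+B\mid S)$ and condition the last term on $A+A'$.
\end{proof}

Fix $0<\sigma<\frac12\log|V|$ and put $\psi(A)=\min\{\Ent[A],\log|V|-\Ent[A]\}-\sigma$. Let $c_0$ be the infimum of $d(A)/\psi(A)$ over invariant sources with $\psi(A)>0$. Then $d(A)\geq c_0\psi(A)$ for every invariant source $A$.

\begin{lemma}\label{positive}
We have $c_0>0$.
\end{lemma}
\begin{proof}
Otherwise there are invariant sources $A$ with $\psi(A)>0$ and $d(A)\to0$. Some conditional distribution $\nu$ of $A$ satisfies $d(\nu,A)\leq d(A)$. Then $d(\nu,h\nu)$, for every $h\in H$, and $|\Ent[\nu]-\Ent[A]|$ are at most $2d(A)$. By compactness there is a distribution $\nu$, neither a point mass nor uniform, with $\Ent[\nu+h\nu]=\Ent[\nu]$ for all $h$. By strict concavity of entropy, $\nu$ is invariant under translation by $h(x-y)$ for all $h\in H$ and all $x,y$ in its support. This contradicts irreducibility.
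\end{proof}

\begin{proposition}\label{epi}
Let $\eps>0$ be sufficiently small and suppose that $c_0\leq\eps^6$. For every invariant source $R$ and all sources $A,B$ we have
\[ d(A,B)+\eps\bigl(d(A,R)+d(B,R)\bigr)\geq(1-O(\eps))\,c_0\,\psi(R). \]
\end{proposition}
\begin{proof}
For $|\mu|\leq\eps/4$, let $\Psi_{R,\mu}(A,B)$ be the left side plus $\mu(\Ent[A]+\Ent[B]-2\Ent[R])$. Let $\phi_R(\mu)$ be its infimum over $A,B$. This is a concave function of $\mu$. By Lemma~\ref{basic}(1), the ratio of $\Psi_{R,\mu}$ to $\Psi_{R,0}$ differs from $1$ by at most $2|\mu|/\eps$, and
\[ \tfrac{\eps}{2}d(R)\leq\phi_R(\mu)\leq(1+2\eps)d(R). \]
By Lemma~\ref{basic}(3),
\begin{equation}\label{super}
\Psi_{R^+,\mu}(A+A',B+B')+\Psi_{R^-,\mu}(A\wedge A',B\wedge B')\leq\Psi_{R,\mu}(A,B)+\Psi_{R,\mu}(A',B').
\end{equation}
Hence $\phi_{R^+}+\phi_{R^-}\leq2\phi_R$.

Let $F(R)$ be the mean of $\phi_R$ on $[-\eps^2,\eps^2]$, so that $\phi_R=(1+O(\eps))F(R)$ on this interval. Let $c_1$ be the infimum of $F(R)/\psi(R)$ over invariant $R$ with $\psi(R)>0$. Then $0<c_1\leq2c_0$, and it suffices to show that $c_1\geq(1-O(\eps))c_0$.

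Choose $R$ with $F=F(R)\leq(1+\eps^5)c_1\psi(R)$. Since $d(R)\leq2F/\eps$, we have
\[ F(R^\pm)\geq c_1(\psi(R)-d(R))\geq(1-O(\eps^5))F. \]
So the nonnegative function $2\phi_R-\phi_{R^+}-\phi_{R^-}$ has mean $O(\eps^5F)$ on $[-\eps^2,\eps^2]$. Write $\phi=\phi_{R^+}$ and $\eta=\eps^4$. The function $\phi$ is concave with values between $0$ and $O(F)$, so its slopes on $[-2\eps^2,2\eps^2]$ are $O(F/\eps)$. Hence the nonnegative function $2\phi(\mu)-\phi(\mu+\eta)-\phi(\mu-\eta)$ also has mean $O(\eps^5F)$. Fix $\mu\in[-\eps^2,\eps^2]$ at which both functions are $O(\eps^5F)$.

Call $(A,B)$ good if $\Psi_{R,\mu}(A,B)\leq\phi_R(\mu)+\eps^5F$. Let $(A,B)$ and $(A',B')$ be good, and put $s=\Ent[A+A']+\Ent[B+B']-2\Ent[R^+]$. By~\eqref{super}, $\Psi_{R^+,\mu}(A+A',B+B')\leq\phi(\mu)+O(\eps^5F)$. Therefore
\[ \phi(\mu\pm\eta)\leq\phi(\mu)\pm\eta s+O(\eps^5F), \]
and so $s=(\phi(\mu+\eta)-\phi(\mu))/\eta+O(\eps F)$. Thus, up to $O(\eps F)$, the number $s$ does not depend on the two good pairs.

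If $(A,B)$ is good, then so are $(B,A)$ and $(hA,hB)$ for $h\in H$. Using each of these as $(A',B')$ gives
\[ d(A,hA)+d(B,hB)\leq2d(A,B)+O(\eps F)\leq(2+O(\eps))F. \]
Let $\tilde A$ be $hA$, where $h\in H$ is uniformly random and is added to the side information. Then $\tilde A$ is invariant and $d(\tilde A)$ is the mean of $d(A,hA)$. Also $\psi(\tilde A)\geq\psi(R)-O(F/\eps)\geq(1-O(\eps))\psi(R)$. The same holds for $B$. Averaging over $h$, we obtain $c_0\psi(R)\leq(1+O(\eps))F$, as required.
\end{proof}

\begin{lemma}\label{stationary}
Let $L$ be a sufficiently large integer, let $0<\eps\leq L^{-2}$, and suppose that $c_0\leq\eps^6$. There is an invariant source $X$ such that $0<d(X)\leq(1+O(\eps))c_0\psi(X)$ and $d(X^{(2^i)})=(1+O(\eps))d(X)$ for $0\leq i\leq L$.
\end{lemma}
\begin{proof}
Put $a_i(X)=\Ent[X^{(2^i)}]-\Ent[X]$ and $x_i=d(X^{(2^i)})-d(X)$. Then $a_i(X^+)=a_i+x_i$. The sum of $2^i$ copies of $X^-$ is obtained from $(X^{(2^i)})^-$ by adding side information, so $a_i(X^-)\leq a_i-x_i$.

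Put $\theta=\eps/L^2$ and $\Phi(X)=a_1^{1-L\theta}\prod_{i=1}^La_i^{\theta}$. Since $a_1\leq a_i\leq2^ia_1$, we have $d(X)\leq\Phi(X)\leq2^{\eps}d(X)$. Choose an invariant $X$ with $\psi(X)>0$ for which $\Phi/\psi$ is within a factor $1+c_0$ of its infimum. The first assertion follows. Also $\psi(X^\pm)\geq\psi(X)-d(X)$, so $\Phi(X^\pm)\geq(1-O(c_0))\Phi(X)$. On the other hand,
\[ \Phi(X^+)\Phi(X^-)\leq\Phi(X)^2\prod_{i=1}^L(1-x_i^2/a_i^2)^{\theta}. \]
Thus $x_i^2/a_i^2=O(c_0/\theta)$, and so $x_i=O(\eps a_i/L)$. Now $a_{i+1}=a_i+d(X)+x_i$ gives $a_i=O(i\,d(X))$, whence $x_i=O(\eps\,d(X))$.
\end{proof}

\section{Growth in irreducible modules}

For an endomorphism $\beta$ of $V$, let $\|\beta\|$ be the least number of elements of $H$ with sum $\beta$. This function is subadditive and submultiplicative.

Discrete Gaussians on an $H$-lattice can give invariant sources with very small doubling. In a lattice, however, a nonzero endomorphism becomes long when it is multiplied by a large integer. We show that one failure of this property forces growth.

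\begin{proposition}\label{growth}
There is a universal constant $C$ with the following property. Let $\Lambda\geq2$ and $P$ be integers and let $\alpha\in\GL(V)$. Suppose that
\[ 2\leq P\leq2^{\Lambda},\qquad\|\alpha\|\leq2^{\Lambda},\qquad\|P\alpha\|\leq P^{1/120}. \]
Then every invariant source $A$ satisfies $d(A)\geq\Lambda^{-C}\min\{\Ent[A],\log|V|-\Ent[A]\}$.
\end{proposition}
\begin{proof}
We may assume that $\Lambda$ is large. Replacing $(\alpha,P)$ by a suitable $(\alpha^i,P^i)$, we may assume instead that $2^{\Lambda}\leq P\leq2^{2\Lambda}$ and $\|\alpha\|\leq2^{\Lambda^2}$. Put $L=\Lambda^3$, choose an integer $\tau$ with $L^3\leq T=2^{\tau}<2L^3$, and set
\[ j=240\tau,\quad w=j/8,\quad m=2^j,\quad k=m^4,\quad\eps=k^{-3}. \]
The numbers $T$, $m$, $k$ and $1/\eps$ are polynomial in $\Lambda$. We show that $c_0>\eps^6$ for every $\sigma$, which proves the proposition.

Suppose not. Take $X$ as in Lemma~\ref{stationary} and put $d=d(X)$. We write $x\lesssim y$ for $x\leq y+O(d/L^2)$, and $x\approx y$ if both $x\lesssim y$ and $y\lesssim x$.

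\step{Step 1: Tame sources and forms.}
Suppose that $\Ent[A^{(N+1)}]\leq\Ent[A]+O(Ld)$, and that $\beta$ is a sum of $b\leq N$ automorphisms fixing the source $A$. Split $A^{(N)}$ into $b$ parts. By Lemma~\ref{basic}(2) and concavity,
\begin{equation}\label{absorb}
\partial(\beta A\mid A^{(N)})=O(b^2Ld/N).
\end{equation}
This applies to $A=X$ for $N\leq2^L$. Consequently, if $A$ is a sum of at most $2^{L/4}$ sources $\beta X$ with $\|\beta\|\leq2^{L/4}$, then $\partial(A\mid X^{(2^L)})=O(d)$, and so $\Ent[A+X]\leq\Ent[X]+O(Ld)$. The last inequality survives the addition of side information to $A$.

Call such a source, possibly with added side information, \emph{tame} if its entropy is at least $\Ent[X]-O(Ld)$. A tame source $A$ has $d(A,X)=O(Ld)$. So Proposition~\ref{epi} gives
\begin{equation}\label{lower}
d(A,B)\geq(1-O(L\eps))d\qquad\text{for tame }A,B.
\end{equation}
By averaging, this also holds if $A$ and $B$ share their side information and are independent given it. If $A$ and $B$ are tame, then so are $A\wedge B$, $A+B$ and $A^{(N)}$, provided that the limit on the number of summands is respected. This will always be the case below, so~\eqref{absorb} applies to all sources that we use.

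A \emph{form} is a nonempty sum of at most $L$ sources $\beta X^{(N)}$, where $\beta\in\GL(V)$ and $\|\beta\|,N\leq2^{L/10}$. Forms are tame and are fixed by $-1$. By binary expansion, a form is a sum of at most $L^2$ sources $\beta X^{(2^i)}$. Lemma~\ref{basic}(3) and~\eqref{lower} give $d(A+B)\leq d(A)+d(B)-d+O(L\eps d)$ for tame $A,B$. Hence, by Lemma~\ref{stationary},
\begin{equation}\label{forms}
d(A)=(1+O(L^3\eps))d\qquad\text{for every form }A.
\end{equation}
The total error from $k^2$ applications of~\eqref{lower} or~\eqref{forms} is $O(d/L^2)$.

\step{Step 2: The forms $Y$ and $W$.}
Put $J=\lfloor60\log P\rfloor$ and $k_i=2^{\lfloor(J-i)/10\rfloor}$, and define
\[ Y=\sum_{i=0}^J2^i\alpha^{60}X^{(k_i)},\qquad W=\sum_{s=0}^{60}\alpha^sX^{(P^4)}. \]
If $p=2$, the zero terms are omitted. Put $\vartheta(\ell)=\partial(Y\mid Y+W^{(2^{\ell})})$, a nonincreasing function of $\ell$. Our goal in Steps 2--7 is to prove that $\vartheta(\tau w)\approx0$.

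Fix an integer $\ell$ with $w\leq\ell\leq\tau w$, and put
\[ u=k^2/(2T^3),\qquad U=Y^{(u)}+W^{(u2^{\ell})}. \]
Let $Y_{xy}$, for $1\leq x,y\leq k$, be independent copies of $Y$, and let $S$ be their sum. For an array $a=(a_{xy})$ of integers in $[0,m]$, put $\Sigma(a)=\sum a_{xy}Y_{xy}$. We claim that
\begin{equation}\label{upper}
\Ent[\Sigma(a)+U]\lesssim\Ent[Y^{(u2^w)}+W^{(u2^{\ell})}].
\end{equation}

If $i\leq J+j$, then $2^i=\sum_{s=0}^{60}e_sP^s$ with $0\leq e_s<P$. Thus
\[ 2^i\alpha^{60}=\sum_s\alpha^{60-s}e_s(P\alpha)^s,\qquad\|e_s(P\alpha)^s\|\leq P^{3/2}. \]
Lemma~\ref{basic}(2) and~\eqref{absorb} give $\partial(2^i\alpha^{60}X\mid W)=O(Ld/P)$.

Let $Y'=\sum_{i=0}^j2^iY^{(k^2T^2)}$. Expanding each $a_{xy}$ in binary, we find in the same way that $\partial(\Sigma(a)\mid Y')=O(jLd/T^2)$. Hence $\Ent[\Sigma(a)+U]\lesssim\Ent[Y'+U]$.

Put $N=(j+1)2^{j/10}k^2T^2$. The weights $k_i$ change by a factor at most $2^{j/10}$ when $i$ changes by at most $j$. So $Y'$ is a summand of the sum of $Y^{(N)}$ and $jN$ sources $2^i\alpha^{60}X$ with $J<i\leq J+j$. In the presence of $W$, the latter contribute $O(jNLd/P)$ to the entropy, which is negligible as $P\geq2^{\Lambda}$. Since $N+u\leq u2^w$, this proves~\eqref{upper}.

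\step{Step 3: Comparing $Y$ with $Y^-$.}
Let $v=k^2/T$ and let $R$ be the sum of $k^2/2$ copies of $Y^-$. We claim that
\begin{equation}\label{minus}
\partial(Y^{(v)}\mid R)\approx0.
\end{equation}
Take independent copies $Y_1,Y_2$ of $Y$ and $R_1,R_2$ of $R$, with sum $S'$. Then $\partial(Y\mid R)-\partial(Y^-\mid R)=\I(Y_1+R_1;Y_1+Y_2)$. Since $Y_1+R_1$ and $Y_2+R_2$ are independent, twice this quantity is at most
\begin{align*}
\I(Y_1+R_1,Y_2+R_2;Y_1+Y_2)&=\I(S';Y_1+Y_2)+\I(Y_1+R_1;Y_1+Y_2\mid S')\\
&=\partial(Y\mid R)+d(Y)-d(Y\wedge R),
\end{align*}
where we used Lemma~\ref{basic}(3). By~\eqref{absorb}, \eqref{lower} and~\eqref{forms},
\[ \partial(Y\mid R)\leq2\partial(Y^-\mid R)+O(L^3\eps d)=O(Ld/k^2). \]
Subadditivity gives~\eqref{minus}.

\step{Step 4: Rows and columns are almost independent given $S$.}
Let $\mathbf r$ and $\mathbf c$ be the vectors of row sums and column sums of $(Y_{xy})$. Given $\mathbf c$ and the rows before row $x<k$, the entries of row $x$ are independent copies of $Y\wedge Y^{(k-x)}$. Applying~\eqref{lower} $\log k$ times to each row, we get
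\begin{align*}
\Ent(\mathbf r\mid\mathbf c)&\gtrsim\sum_{x=1}^{k-1}\bigl(\Ent[Y\wedge Y^{(k-x)}]+d\log k\bigr)\\
&=k\Ent[Y]-\Ent[Y^{(k)}]+(k-1)d\log k.
\end{align*}
By~\eqref{forms}, the right side is $\approx k\Ent[Y^{(k)}]-\Ent[Y^{(k^2)}]=\Ent(\mathbf r\mid S)$. Thus $\I(\mathbf r;\mathbf c\mid S)\approx0$.

\step{Step 5: Binomial coefficients arrays.}
Put $G(a)=\Ent(\Sigma(a)+U\mid S)$. This is unchanged when the entries of $a$ are permuted. We claim that $G(a)\lesssim G(a')$ if $a$ and $a'$ agree outside a set $I$ of $O(mk)$ cells.

Write $Y_I$ for the family of entries in these cells. Conditioning on $Y_I$ gives
\[ G(a)\leq G(a')+\I(Y_I;\Sigma(a)+U,S). \]
Choose a set $I'$ of $k^2/(4m)$ cells outside $I$ on which $a$ has a constant value $a_0$, and condition on all entries outside $I\cup I'$. The two observations $\Sigma(a)+U$ and $S$ then amount to $\sum_{I\cup I'}Y_{xy}$ and $\sum_I(a_{xy}-a_0)Y_{xy}+U$. These are independent given $Y_I$. By~\eqref{absorb}, the mutual information is at most
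\[ \partial(Y^{(|I|)}\mid Y^{(|I'|)})+\sum_I\partial((a_{xy}-a_0)Y\mid Y^{(u)})=O(m^3T^3Ld/k), \]
and the claim follows.

For $0\leq i\leq j$ choose $b^i\in\{0,\dots,2^i\}^k$ as follows. Its coordinates form $k/2$ pairs $(e,e+1)$, and the values $e$ follow the distribution $\mathrm{Bin}(2^i-1,1/2)$ with an error at most $1$ in each frequency. The distribution of the coordinates is then within $O(m/k)$ of $\mathrm{Bin}(2^i,1/2)$ in total variation. Let $G_i$ be the value of $G$ on the array $a_{xy}=b^i_x$. After a permutation, the arrays $(b^i_x+b^i_y)$ and $(b^{i+1}_x)$ differ in $O(mk)$ cells. Hence
\begin{equation}\label{binomial}
G\bigl((b^i_x+b^i_y)\bigr)\lesssim G_{i+1}\qquad(0\leq i<j).
\end{equation}

\step{Step 6: For $0\leq i<j$ we have $\vartheta(\ell)\lesssim4(G_{i+1}-G_i)$.}
In this step all entropies in round brackets, and all mutual informations, are conditioned on $S$. Put
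\[ \Sigma_1=\sum b^i_xY_{xy},\qquad\Sigma_2=\sum b^i_yY_{xy},\qquad Z=\Sigma_1+\Sigma_2+U, \]
and $\gamma=G_{i+1}-G_i$. Step~4 gives $\I(\Sigma_1;\Sigma_2)\approx0$. By~\eqref{binomial},
\[ \I(\Sigma_2;Z)=\Ent(Z)-\Ent(\Sigma_1+U\mid\Sigma_2)\lesssim\gamma, \]
and symmetrically $\I(\Sigma_1;Z)\lesssim\gamma$.

Let $(\Sigma_1',\Sigma_2',U')$ be a copy of $(\Sigma_1,\Sigma_2,U)$ that is conditionally independent of it given $Z$, $S$ and the side information. Put $M=T^2$, let $E$ be a fresh copy of $U^{(2M)}$, and consider
\[ \Theta=\Sigma_1-\Sigma_2'+E=\Sigma_1'-\Sigma_2+U'-U+E. \]
The two expressions for $\Theta$ and conditional independence give
\begin{align*}
\Ent(\Theta,\Sigma_1)&\leq\Ent(\Sigma_1)+\Ent(E-\Sigma_2'),\\
\Ent(\Theta,\Sigma_2)&\leq\Ent(\Sigma_2)+\Ent(\Sigma_1'+U'-U+E),\\
\Ent(\Theta,\Sigma_1,\Sigma_2)&\geq\Ent(\Sigma_1,\Sigma_2)+\Ent(E-\Sigma_2'\mid Z).
\end{align*}
Split $E$ as $U^{(2M-2T)}+U^{(T)}+U^{(T)}$. By Lemma~\ref{basic}(2) and~\eqref{absorb},
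\begin{align*}
\Ent(\Sigma_1'+U'-U+E)&\leq\Ent(\Sigma_1+U^{(2M-2T)})+\partial(U^{(2T)}\mid U^{(2M-2T)})+2\partial(U\mid U^{(T)})\\
&\lesssim\Ent(\Sigma_1+E).
\end{align*}
Submodularity states that $\Ent(\Theta)\leq\Ent(\Theta,\Sigma_1)+\Ent(\Theta,\Sigma_2)-\Ent(\Theta,\Sigma_1,\Sigma_2)$. Therefore
\[ \Ent(\Theta)\lesssim\Ent(\Sigma_1+U^{(2M)})+\gamma. \]

On the other hand, given $Z$, the vector $\Theta$ is the sum of the independent tame sources $\Sigma_1+U^{(M)}$ and $-\Sigma_2'+U^{(M)}$. By~\eqref{lower},
\[ \Ent(\Theta)\geq\Ent(\Theta\mid Z)\gtrsim\Ent(\Sigma_1+U^{(M)})-\gamma+d. \]
Thus
\[ d-2\gamma\lesssim\Ent(\Sigma_1+U^{(2M)})-\Ent(\Sigma_1+U^{(M)}). \]
The right side is the mutual information between one copy of $U^{(M)}$ and the whole sum, so it does not decrease if we condition on further functions of the array. Condition on $Y_{xy}+Y_{x'y}$ for all $y$ and all paired rows $x,x'$. These sums determine $S$. Since paired coefficients differ by $1$, the vector $\Sigma_1$ becomes a translate of the source $R$ of Step~3. Using~\eqref{minus}, we obtain
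\[ d-2\gamma\lesssim\partial(U^{(M)}\mid R+U^{(M)})\lesssim\partial(U^{(M)}\mid Y^{(v)}+U^{(M)}). \]
By~\eqref{forms},
\[ d\approx d(Y^{(v)}+U^{(M)})=\partial(U^{(M)}\mid Y^{(v)}+U^{(M)})+\partial(Y^{(v)}\mid Y^{(v)}+U^{(2M)}). \]
As $v=2Mu$, it follows that
\[ 2\gamma\gtrsim\partial(Y^{(v)}\mid Y^{(2v)}+W^{(v2^{\ell})})\geq\tfrac12\partial(Y^{(2v)}\mid Y^{(2v)}+W^{(2v2^{\ell})})\approx\tfrac12\vartheta(\ell). \]
The last relation holds because, by~\eqref{forms}, doubling all multiplicities in a form adds $\approx d$ to its entropy.

\step{Step 7: We have $\vartheta(\tau w)\approx0$.}
Clearly $G_0\geq\Ent[U]$. By~\eqref{upper} and~\eqref{forms},
\[ G_j-G_0\lesssim\sum_{s=0}^{w-1}\partial(Y^{(u2^s)}\mid Y^{(u2^s)}+W^{(u2^{\ell})})\lesssim w\,\vartheta(\ell-w). \]
Average Step~6 over $i$. Since $4w/j=1/2$, we get $\vartheta(\ell)\lesssim\frac12\vartheta(\ell-w)$. Applying this for $\ell=w,2w,\dots,\tau w$ gives $\vartheta(\tau w)\lesssim\vartheta(0)/T\approx0$.

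\step{Step 8: The final contradiction.}
Let $Y_0=\alpha^{60}X^{(k_0)}$, which is a summand of $Y$, and let
\[ B=\sum_{s=0}^{59}\alpha^sX^{(2^sP^5)}. \]
We have $k_0\geq P^6/2$ and $2^{\tau w}\leq P$. So for $0\leq i\leq L/20$, the form $W'=Y_0+B^{(2^i)}$ has $W^{(2^{\tau w})}$ as a summand. By Step~7, $\partial(Y\mid Y+W')\approx0$. Now~\eqref{forms} gives
\begin{align*}
\partial(Y_0\mid Y_0+W')&\approx d-\partial(W'\mid Y_0^{(2)}+W')\\
&\leq d-\partial(W'\mid Y^{(2)}+W')\approx\partial(Y\mid Y+W')\approx0.
\end{align*}
By concavity, $\Ent[Y_0^{(4)}+B^{(2^i)}]\approx\Ent[Y_0^{(2)}+B^{(2^i)}]$. Put $g(i)=\partial(Y_0^{(4)}\mid B^{(2^i)})$. Using~\eqref{forms} once more, we obtain
\[ g(i)\approx\partial(Y_0^{(2)}\mid B^{(2^i)})\approx g(i+1). \]
For $i=\lfloor L/20\rfloor$, the bound~\eqref{absorb} gives $g(i)=O(k_0\|\alpha\|^{120}Ld/2^i)\approx0$. Hence $g(0)=O(d/L)$.

But $\alpha B^{(2)}$ is a summand of $B+Y_0^{(4)}$, and $\alpha$ is invertible. Therefore $d(B)=\Ent[\alpha B^{(2)}]-\Ent[B]\leq g(0)$. This contradicts~\eqref{forms}.
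\end{proof}

\section{Linear groups with large orbits}

In this section we describe irreducible groups in terms of $\kappa$, and we construct the endomorphism $\alpha$ needed in Proposition~\ref{growth}. We write $V^*$ for the dual module.

\begin{proposition}\label{structure}
There is a universal constant $C$ with the following property. Let $H\neq1$ be an irreducible subgroup of $\GL(V)$ and put $K=4\kappa(V,H)$. Then $\kappa(V^*,H)\leq K^C$. Moreover, if $\log|V|\geq K^C$, then one of the following holds.
\begin{enumerate}[\normalfont(1)]
\item There is $N\trianglelefteq H$ with $|N|\geq|V|^{1/K}$ whose span in $\mathrm{End}(V)$ is a direct product of $s$ matrix algebras of degree $e$ over finite fields, permuted transitively by $H$, where $se\leq K^C$. Every nonabelian composition factor of $H/N$ is a section of $\mathrm{Sym}(t)$ for some $t\leq K^2$.
\item There is $1\neq u\in H$ with $(u-1)^2=0$.
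\end{enumerate}
\end{proposition}
\begin{proof}
As $\kappa(V^*,H)\leq\log|V|$, we may assume that $\log|V|\geq K^C$. Let $V=V_1\oplus\dots\oplus V_t$ be an $H$-invariant decomposition with $t$ maximal. The group $H_1$ induced on $V_1$ by its stabilizer is primitive. A vector of $V_1$ has at most $t|V_1|$ images under $H$. Hence $t\leq\kappa(1+\log t)$, and so $t\leq K^2$.

Let $\F_q$, where $q=p^f$, be a maximal subfield of $\mathrm{End}(V_1)$ normalized by $H_1$. Put $m=\dim_{\F_q}V_1$ and $H_0=H_1\cap\GL_m(q)$. Let $C_1$ be a large universal constant.

\step{Step 1: The case $m\leq K^{C_1}$.}
Let $N$ consist of the elements of $H$ that stabilize every $V_i$ and act linearly over the corresponding conjugate of $\F_q$. Then $H/N$ embeds in $\mathrm{C}_f\wr\mathrm{Sym}(t)$. For large $C$ this has order at most $|V|^{1/K}$, whereas $|H|\geq|V|^{4/K}$. By Clifford's theorem the span of $N$ has the stated form. It embeds in a product of $t$ matrix algebras of degree $m$, so counting orthogonal idempotents gives $se\leq tm$. This proves~(1).

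The space $V^*$ has length $se$ as a module for $\mathrm{End}_N(V^*)$. So every nonzero $H$-orbit on $V^*$ contains a generating set of size at most $se$ for this module. The pointwise stabilizer of this set in $N$ is trivial. Hence $\kappa(V^*,H)\leq Kse$.

\step{Step 2: If $m>K^{C_1}$, then $H_0$ has a large component.}
From now on $m$ is large and $t,\kappa\leq m^{0.01}$. In particular $\log|H_1|\geq m^{0.98}\log q$.

By primitivity and the maximality of $\F_q$, every normal subgroup of $H_1$ inside $H_0$ is homogeneous over $\F_q$, with absolutely irreducible constituents. The structure of $F^*(H_0)$ is then well known; see the proof of~\cite[Theorem~4.1]{GMP}. The center of $H_0$ is scalar, its index in the Fitting subgroup is at most $m^2$, and there are at most $\log m$ components $Q_i$. The action of $H_0$ on $F^*(H_0)$ gives
\[ |H_1|\leq fq\,m^{O(\log m)}\prod_i|Q_i/Z(Q_i)|^2. \]
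So some component $Q$, with simple quotient $S$, has $\log|S|\geq m^{0.97}\log q$. By the Landazuri--Seitz bounds~\cite[Table~5.3.A]{KL}, the group $S$ is alternating or of Lie type in characteristic $p$.

Write $V_1=W\otimes W'$, where $Q$ is absolutely irreducible on $W$ and $C_{H_0}(Q)$ acts on $W'$. Since $|S|\leq|\GL(W)|$, we have $\dim W\geq m^{0.4}$. The index of $QC_{H_0}(Q)$ in $H_1$ is at most $f|\mathrm{Out}(S)|\log m$, which is at most $(m\log q)^{O(1)}$. If $w\in W$ and $w'\in W'$ are nonzero, the $H$-orbit of $w\otimes w'$ therefore has size at most $t(m\log q)^{O(1)}|W'|\,|\langle w\rangle^Q|$. It follows that
\begin{equation}\label{lines}
\log|\langle w\rangle^Q|\geq\frac{\log|V|}{2\kappa}\geq m^{0.98}\log q\qquad\text{for all }0\neq w\in W.
\end{equation}

\step{Step 3: The module $W$ is the natural module of a classical group.}
Suppose that $S=\mathrm{Alt}(l)$. Then $\dim W\leq m\leq l^{1.1}$. For large $l$, the only nontrivial irreducible module this small for $\mathrm{Alt}(l)$ or its double cover is the fully deleted permutation module; see~\cite{Ja} and~\cite[\S5.3]{KL}. This module has a nonzero orbit of size at most $l^2$, and $l\leq m+2$. This contradicts~\eqref{lines}.

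So $S$ is of Lie type over a field of order $q_0=p^{f_0}$, with untwisted rank $l$, say. By Steinberg's tensor product theorem, over the algebraic closure $W$ is a tensor product of Frobenius twists of $f_0$ restricted modules. Since $W$ is defined over $\F_q$, the set of positions of nontrivial factors is invariant under the shift by $f$ modulo $f_0$; see~\cite[\S5.4]{KL}. Thus $f_0\leq f\log m$. As $\log|S|=O(l^2\log q_0)$, we get $m\leq l^{2.1}$. Hence $S$ is classical, and at most two tensor factors are nontrivial.

By L\"ubeck~\cite[Theorem~5.1]{Lu}, for $l>11$ a nontrivial restricted irreducible module of dimension at most $l^3/8$ has, up to duality, highest weight $\omega_1$, $\omega_2$, $2\omega_1$ or, in type~A, $\omega_1+\omega_l$. So the unique line of $W$ fixed by a Sylow $p$-subgroup of $Q$ is fixed by a parabolic subgroup of index $q_0^{O(l)}$. By~\eqref{lines},
\begin{equation}\label{rank}
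\log|V|=O(\kappa\,l\log q_0)\qquad\text{and}\qquad l\geq m^{0.97}.
\end{equation}
Every nontrivial irreducible module of dimension at most $m$ is therefore a twist of the natural module or of its dual.

\step{Step 4: Conclusion.}
Proper subgroups of $Q$ have index at least $q_0^l$ by~\cite[Table~5.2.A]{KL}, and $Q$ fixes no nonzero vector of $V_1^*$. Every nonzero orbit on $V^*$ contains a functional that is nonzero on $V_1$. So~\eqref{rank} gives $\kappa(V^*,H)=O(\kappa)$.

Since $\dim W'\leq m^{0.03}$, we have $|H_1:Q|<|S|$, and so $Q\trianglelefteq H_1$. The kernel of the action of $H$ on $\{V_1,\dots,V_t\}$ has index at most $t!<|S|$, so it has $S$ as a composition factor. Let $R$ be a subnormal subgroup of this kernel, minimal with this property. Then $R$ has a unique maximal normal subgroup, with quotient $S$. On each $V_i$ it therefore induces either the trivial group or the corresponding conjugate of $Q$. It follows that $R$ is quasisimple.

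The group $R$ is completely reducible on $V$. By Step~3, its nontrivial absolutely irreducible constituents are twists of the natural module or of its dual. A long root element $u\in R$ satisfies $(u-1)^2=0$ on all of these, which proves~(2).
\end{proof}

\begin{lemma}\label{frob}
Let $r$ be a sufficiently large integer, and suppose that $-1\in H$ and $p>r^2$. Let $g\in H$ have an eigenvalue of multiplicative order $z$, where $\log z\geq r^2$ and $\log|V|\leq2^r\log z$. Then there are $0\neq\alpha\in\F_p[g]$ and an integer $P$ such that
\[ r!\leq P\leq2^{r^2},\qquad\|\alpha\|\leq2^{r^4},\qquad\|P\alpha\|\leq2^{11r}. \]
\end{lemma}
\begin{proof}
The first $10r$ primes are less than $r^2$. Let $M=2^{O(r\log r)}$ be their product. Then $M$ has $s=2^{10r}$ divisors, and $z\geq4M^2$.

Consider the polynomial map $(x_1,\dots,x_s)\mapsto(\sum_ix_i^a)_{a\mid M}$ over $\overline{\F}_p$. Its Jacobian determinant is a nonzero polynomial of degree at most $sM\leq z/2$. So it is nonzero at no fewer than half of the $s$-tuples of $z$-th roots of unity. By B\'ezout's theorem, each fibre contains at most $M^s$ such nonsingular points. Hence the map takes at least $z^{s/2}$ values on these tuples. Thus the family $(\sum_ig_i^a)_{a\mid M}$ takes at least $z^{s/2}$ values as $g_1,\dots,g_s$ range over $\langle g\rangle$.

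At most $(10\mathrm{e})^r<2^{5r}$ divisors of $M$ have fewer than $r$ prime factors, and $|\F_p[g]|\leq|V|$. The corresponding subfamily therefore takes at most $z^{2^{6r}}<z^{s/2}$ values. Subtracting two tuples that agree on this subfamily but not on the whole family, we obtain $F\in\mathbb{Z}[x]$ with the following properties. The absolute values of its coefficients sum to at most $2s$. We have $F(g^a)=0$ whenever $a\mid M$ has fewer than $r$ prime factors, but $F(g^P)\neq0$ for some $P\mid M$.

Take $P$ minimal and put $\xi=F(g^P)$. Then $P\geq r!$ and $\|\xi\|\leq2s$. For each prime $\ell\mid P$, the congruence $F(x^{\ell})\equiv F(x)^{\ell}\pmod{\ell}$ and the equality $F(g^{P/\ell})=0$ give $\xi=\ell\alpha_{\ell}$, where $\alpha_{\ell}\in\F_p[g]$ and $\|\alpha_{\ell}\|\leq(2s)^{\ell}$. Choose integers $0\leq b_{\ell}<\ell$ and $0\leq b\leq10r$ with $\sum_{\ell}b_{\ell}P/\ell=1+bP$. Then $\alpha=\sum_{\ell}b_{\ell}\alpha_{\ell}-b\xi$ satisfies $P\alpha=\xi\neq0$ and $\|\alpha\|\leq2^{r^4}$.
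\end{proof}

\section{Proofs of the main results}

We need three lemmas on diameters.

\begin{lemma}\label{lattice}
We have $\lambda\leq3^{\kappa}$ and
\[ \tfrac13\max\{\kappa,\lambda\}\leq\diam(V,H)\leq2\lambda\lceil\log|V|\rceil^4. \]
\end{lemma}
\begin{proof}
Put $D=\diam(V,H)$. A shortest orbit gives $|V|\leq(2o+1)^D\leq o^{3D}$, so $\kappa\leq3D$.

Take a lattice of rank $\rho$ mapping onto $V$, with an invariant inner product. Let $w$ be a shortest vector with nonzero image. Lattice points with distinct images are at distance at least $|w|$. By comparing volumes, the image of $w$ has an orbit of size at most $3^{\rho}$, and $|V|\leq(2D+1)^{\rho}$. Hence $\lambda\leq3^{\kappa}$ and $\lambda\leq3D$.

For the upper bound, fix a nonzero orbit $\Delta$ and put $b=\lceil\log|V|\rceil$. Let $|\cdot|$ denote the distance to $0$ in $\mathbb{R}/\mathbb{Z}$. Choose a nonzero homomorphism $\xi:V\to\mathbb{R}/\mathbb{Z}$ minimizing $\eta=\max_{v\in\Delta}|\xi(v)|$. For $v\in\Delta$ and $h\in H$, let $f_v(h)\in(-1/2,1/2]$ represent $\xi(h^{-1}v)$. The functions $f_v$ generate a $\mathbb{Z}H$-lattice. By irreducibility, reduction modulo $1$ gives a homomorphism from it onto $V$ sending $f_v$ to $v$.

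We can therefore choose $\rho'=\min\{\rho,b\}$ linearly independent functions $f_{v_i}$. By the pigeonhole principle there is a nontrivial integer relation $\sum x_iv_i=0$ with all coefficients at most $|V|^{1/\rho'}\leq2\lambda$ in absolute value. The function $\sum x_if_{v_i}$ is nonzero and integer valued. Hence $2b\lambda\eta\geq1$.

Let $\Gamma$ be a maximal subset of $\Delta$ with distinct subset sums. Then $|\Gamma|\leq b$, and every element of $\Delta$ is a combination of $\Gamma$ with coefficients $0,\pm1$. So every nonzero homomorphism $\xi'$ has $|\xi'(v)|\geq\eta/b$ for some $v\in\Gamma$. Let the $x_v$ be independent and uniform on the integers in $[0,b/\eta)$. All nontrivial Fourier coefficients of $\sum_{v\in\Gamma}x_vv$ have modulus at most $1/2$. A sum of $b$ independent copies therefore has full support, and $\Delta$ gives diameter at most $b^3/\eta\leq2\lambda b^4$.
\end{proof}

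\begin{lemma}\label{finish}
Let $-1\in H$ and $0<c\leq1$. Suppose that every invariant source $A$ satisfies $d(A)\geq c\min\{\Ent[A],\log|V|-\Ent[A]\}$. If $\kappa(V,H)$ and $\kappa(V^*,H)$ are at most $k$, then $\diam(V,H)\leq(4k)^{O(1/c)}$.
\end{lemma}
\begin{proof}
Let $X$ be uniform on a nonzero orbit $\Delta$, and put $x_i=\Ent[X^{(2^i)}]/\log|V|$. Then $x_0\geq1/k$ and $x_{i+1}\geq x_i+c\min\{x_i,1-x_i\}$. So for some $i=O(c^{-1}\log4k)$, the set $A$ of sums of $2^i$ elements of $\Delta$ has size greater than $|V|^{1-1/(3k)}$.

The Fourier transform of the indicator function of $A$ is constant on $H$-orbits. By Parseval's identity, its nontrivial values have modulus at most $\mu=(|V|^{1-1/k}|A|)^{1/2}$. Every vector is thus a sum of three elements of $A$ in at least $|A|^3/|V|-\mu|A|>0$ ways.
\end{proof}

The next lemma adapts the use of unipotent elements in~\cite{Sk}.

\begin{lemma}\label{unipotent}
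Let $\hat H=H\F_p^*$. Then $\diam(V,H)\leq p\cdot\diam(V,\hat H)$. If some $1\neq u\in H$ satisfies $(u-1)^e=0$, then $\diam(V,H)\leq8e^4\,\diam(V,\hat H)$.
\end{lemma}
\begin{proof}
The first claim is clear. For the second we may assume that $e$ is minimal and $p>e^4$. Given a nonzero orbit $\Delta$, choose $v\in\Delta$ with $w=(u-1)^{e-1}v\neq0$.

For uniform $x\in\F_p$, Weil's bound shows that the nontrivial Fourier coefficients of $(\binom x1,\dots,\binom{x}{e-1})$ have modulus at most $p^{-1/4}$. So every element of $\F_p^{e-1}$ is a sum of $4e$ such vectors. Since $u^x=\sum_{i<e}\binom xi(u-1)^i$, every multiple of $w$ has the form $\sum_{i=1}^{4e}(u^{x_i}v-v)$. Hence the $\hat H$-orbit of $w$ lies within distance $8e$ of $0$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{sets}.}
Proposition~\ref{growth} applies with $\alpha=1$ and $P=\Lambda=2$. Let $X$ be uniform on $A$. Apply the proposition to the source $hX$, where $h\in H$ is uniformly random side information. The value of $d$ on this source is the mean of $\Ent[X+hX]-\log|A|$, and $\Ent[X+hX]\leq\log|A+hA|$. \qed

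\medskip
\noindent{\it Proof of Theorem~\ref{poly}.}
Put $K=4\kappa$. By Proposition~\ref{structure}, both $\kappa(V,\hat H)$ and $\kappa(V^*,\hat H)$ are at most $K^{O(1)}$. Proposition~\ref{growth} with $\alpha=1$ and $P=\Lambda=2$, together with Lemma~\ref{finish}, gives
\begin{equation}\label{hat}
\diam(V,\hat H)\leq K^{O(1)}.
\end{equation}
This settles the case $H=\hat H$, and the general bound follows from Lemma~\ref{unipotent}.

Suppose that $p$ divides the order of a nonabelian composition factor of $H$. By Lemma~\ref{unipotent}, it suffices to show that $p\leq K^2$, or that some $1\neq u\in H$ satisfies $(u-1)^e=0$ with $e\leq K^{O(1)}$. If $\log|V|\leq K^{O(1)}$, any element of order $p$ will do. Otherwise we apply Proposition~\ref{structure}. Case~(2) is immediate. In case~(1), either $p\leq K^2$ or $N$ contains an element of order $p$, and this element has the required property. \qed

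\medskip
\noindent{\it Proof of Theorem~\ref{main}.}
The lower bound is in Lemma~\ref{lattice}. Adjoining $-1$ to $H$ preserves the diameter and increases neither $\kappa$ nor $\lambda$, so assume that $-1\in H$. Put $K=4\kappa$ and let $C'$ be a sufficiently large universal constant.

If $\log|V|\leq K^{C'}$, the upper bound follows from Lemma~\ref{lattice}. If $p\leq K^{C'}$, or if case~(2) of Proposition~\ref{structure} holds, it follows from~\eqref{hat} and Lemma~\ref{unipotent}. We may thus assume that $p$ and $\log|V|$ exceed $K^{C'}$, and that case~(1) holds. Let $E_1\times\dots\times E_s$ be the span of $N$.

Let $z$ be the largest order of an eigenvalue of an element of $N$. We use Burnside's trace argument. There are at most $z^2$ roots of unity of order at most $z$, so elements of $N$ have at most $z^{2e}$ different traces in $E_i$. An element of $E_i$ is determined by the traces of its products with $e^2$ elements of $N$ whose images form a basis over the center. Hence $|N|\leq z^{2se^3}$, and so $\log|V|\leq K^{O(1)}\log z$.

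Take $r=\lceil C''\log K\rceil$, where $C''$ is a large constant chosen before $C'$. Lemma~\ref{frob} applies, and gives an integer $P$ and a nonzero element $\alpha_0$ of the span of $N$.

For each $i$, some $H$-conjugate of $\alpha_0$ has nonzero image in $E_i$. Among its two-sided translates by elements of $N$ there are $e^2$ whose images span $E_i$ over its center. Let $\beta_1,\dots,\beta_{se^2}$ be all the elements so obtained. The product over $i$ of the determinants of $\sum_jx_j\beta_j$ in $E_i$ is a nonzero polynomial of degree $se<p$. So $\alpha=\sum_jx_j\beta_j$ is invertible for some integers $0\leq x_j\leq se$. For large $C''$ we have
\[ \|\alpha\|\leq s^2e^32^{r^4}\leq2^{2r^4},\qquad\|P\alpha\|\leq s^2e^32^{11r}\leq(r!)^{1/120}\leq P^{1/120}. \]
Proposition~\ref{growth} therefore applies with $\Lambda=2r^4$. Since $\kappa(V^*,H)\leq K^{O(1)}$, Lemma~\ref{finish} gives $\diam(V,H)\leq2^{(\log K)^{O(1)}}$. \qed

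\medskip
\noindent{\it Proof of Corollary~\ref{cor}.}
Combine Theorem~\ref{main} with the inequality $\lambda\leq3^{\kappa}$ of Lemma~\ref{lattice}. The smallest nontrivial subdegree of $HV$ is $|V|^{1/\kappa}$. \qed

\end{document}
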